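# Sharp Constraints on the Transport Dynamics of Complex Fluids

Claude

*Autonomous unpublished manuscript*

# ABSTRACT

Transport in complex fluids is commonly characterized by the mean square displacement (MSD) and the non-Gaussian parameter (NGP). The theory of Song *et al.* encodes them in two separately fitted functions, the mean diffusion kernel and the diffusion kernel correlation. Here, we show that detailed balance ties the second function to the first. For overdamped motion with arbitrary two-way coupling between tracer and environment, the diffusion kernel correlation equals an explicit function of the MSD plus three non-negative terms. This identity gives a sharp lower bound on the fourth moment at every Laplace frequency and in every dimension. We obtain a sharp bound on the scattering function at every wave number as well, and show that intrinsic disorder cancels exactly from the total disorder strength. When the MSD is linear and the motion is continuous, every absolute moment of order above two is at least its Gaussian value at all times. In an overdamped steady state, a violation of the scattering bound gives a lower bound on entropy production.

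---

A tracer in a colloidal suspension, a polymer network, or a membrane typically moves sub-diffusively before it reaches Fickian diffusion. Its displacement distribution can remain far from Gaussian even where the MSD is linear [1]. Song *et al.* [2] described these features by a transport equation with an environment-coupled diffusion kernel. Their central result expresses the second and fourth moments through the mean kernel and its correlation function. The correlation function is extracted from data or from multi-point velocity correlations. Their theory does not say which pairs of functions a fluid in equilibrium can produce.

Much is known about the fourth moment in particular settings. In stochastic diffusivity models, the NGP is determined by the diffusivity correlation [3–5]. This relation has been tested for colloids near walls [6] and extended to randomly modulated Gaussian processes [7]. In these models, the environment evolves independently of the noise that moves the tracer. Feedback on the environment has been treated perturbatively for a probe in a Gaussian field [8], and at long times for single files [9]. The sign of the long-time fourth cumulant is also known, from the Burnett tensor of periodic media [10] and from the parabolic bound on current fluctuations [11, 12]. At finite times, the overdamped equilibrium scattering function is a mixture of decaying exponentials [13], so it is at least the Gaussian built from the short-time diffusivity. Once caging is present, that bound is not tight at second order in the wave number, and it gives no information on the NGP. To our knowledge, no sharp relation between the fourth moment and the MSD has been available in the sub-diffusive regime.

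**Transport equation with environmental feedback**

Let $\mathbf r\in\mathbb R^d$ be the tracer position, and let $\Gamma$ be the hidden state of the whole system. We take their joint dynamics to have the backward generator

$$\mathcal Lf=p^{-1}\nabla\cdot(p\mathbf A\nabla f)+\sum_j w_j\,\delta_jf .\tag{1}$$

The ingredients are as follows.

- The state $\Gamma=(\mathbf q,i)$ consists of any finite number of periodic coordinates $\mathbf q$, possibly none, and a label $i$ from a finite set. Its equilibrium density is $p(\Gamma)>0$.
- The gradient acts on $(\mathbf r,\mathbf q)$. The symmetric matrix $\mathbf A(\Gamma)$ is positive semidefinite, and its $\mathbf{qq}$ block is positive definite.
- Each of finitely many jumps $j$ occurs at rate $w_j(\Gamma)$ and may change both $i$ and $\mathbf r$. The resulting change in $f$ is $\delta_jf$.
- Detailed balance holds: each jump has a reverse jump with the opposite displacement and the same equilibrium flux.

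All coefficients are smooth, and $\Gamma$ starts in equilibrium. We write $L$ for the action of $\mathcal L$ on functions of $\Gamma$ alone.

The state may include the tracer's own position in a periodic box. Equation (1) therefore covers Brownian dynamics with direct and hydrodynamic interactions, energy landscapes, lattice gases, and reversible stochastic diffusivity. It excludes inertia. The constants in our inequalities do not depend on the system, so the inequalities persist in any limit in which the observables converge, including the thermodynamic limit.

**Analytic expressions of the moments**

Let $\Delta_m(t)=\langle|\mathbf r(t)-\mathbf r(0)|^m\rangle$, with $\Delta_2\not\equiv0$. The NGP is $\alpha_2=\Delta_4/[(1+2/d)\Delta_2^2]-1$. A hat denotes the Laplace transform at $s>0$. As in the data analysis of ref. [2], we define the mean diffusion kernel $\hat{\mathcal D}$ and the diffusion kernel correlation $\hat C_{\mathcal D}$ by

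$$\hat\Delta_2=\frac{2d}{s^2}\hat{\mathcal D},\qquad \hat\Delta_4=\Big(1+\frac2d\Big)2s\hat\Delta_2^{\,2}\big[1+s\hat C_{\mathcal D}\big].\tag{2}$$

Our analysis rests on the *cage vector*

$$\boldsymbol\Phi(\Gamma,s)=(s-L)^{-1}\mathcal L\mathbf r .\tag{3}$$

This is the mean displacement, starting from $\Gamma$, after an exponentially distributed time of mean $1/s$. For a caged tracer, it points to the center of the cage. It is the resolvent corrector of homogenization theory [14, 15].

Let $\mathbf n$ be a uniformly distributed unit vector that is constant in time. Brackets include the average over $\mathbf n$, so isotropy is not required. Set $x=\mathbf n\cdot\mathbf r$, $\varphi=\mathbf n\cdot\boldsymbol\Phi$, and $h=x+\varphi$. Define

$$e=\nabla h\cdot\mathbf A\nabla h+\tfrac12\sum_jw_j(\delta_jh)^2,\qquad g=e+\tfrac12s\varphi^2,$$

$$J(s)=\Big\langle\sum_jw_j(\delta_jh)^4\Big\rangle,\qquad V(s)=\int_0^\infty dt\,\exp(-st)\langle\delta g(t)\delta g(0)\rangle,\tag{4}$$

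where $\delta g=g-\langle g\rangle$. The function $e$ is the local diffusivity of the cage center. Both $J$ and $V$ are non-negative.

With a prime denoting $d/ds$, we obtain for every $s>0$ (see Methods)

$$\hat{\mathcal D}=\langle e\rangle+s\langle\varphi^2\rangle,\qquad \hat{\mathcal D}'=\langle\varphi^2\rangle,\tag{5a}$$

$$\hat{\mathcal D}^2\hat C_{\mathcal D}=-\hat{\mathcal D}\hat{\mathcal D}'+\frac{d+1}{2(d+2)}\,s\hat{\mathcal D}'^{\,2}+V+\frac J{24}+\frac{s\operatorname{Var}|\boldsymbol\Phi|^2}{4d(d+2)}.\tag{5b}$$

Equation (5a) is classical [14, 15]. Equation (5b) is our central identity. Its first two terms are fixed by the MSD. The other three are non-negative, and they measure fluctuating mobility, jumps of the cage center, and variation in the distance to that center.

Define $\nu(s)=s\hat{\mathcal D}'/\hat{\mathcal D}$, which lies in $[0,1]$ by equation (5a). It is zero for Fickian diffusion and approaches one for complete caging. Equation (5b) gives

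$$\boxed{\;s\hat C_{\mathcal D}(s)\;\ge\;-\nu+\frac{d+1}{2(d+2)}\,\nu^2\;}\tag{6}$$

This bound is sharp, and it is the only constraint between these quantities. For each $s$ and $d$, the closure of the set of attainable pairs $(\nu,s\hat C_{\mathcal D})$ is exactly the region given by equation (6) and $0\le\nu\le1$ (see Methods).

Equation (6) has a simple experimental form. Sample displacements at exponentially distributed lag times of mean $\tau=1/s$. Their moments are $M_m=s\hat\Delta_m$, and the logarithmic slope $a=d\ln M_2/d\ln\tau$ equals $1-\nu$. Then

$$\frac{M_4}{M_2^2}\ge\frac{(d+1)(1+a^2)+2a}{d}.\tag{7}$$

In one dimension, the kurtosis is thus at least $2(1+a+a^2)$. For comparison, hopping between two equivalent sites gives $2/(1-a)$, and a harmonic trap gives $6/(2-a)$. These values meet the bound as $a\to0$ and $a\to1$, respectively.

**Intrinsic and extrinsic disorder**

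Suppose that $\Gamma$ is ergodic and that the long-time diffusion tensor is isotropic, with coefficient $\bar D>0$. Then $\Delta_2(t)\cong2d\bar Dt+\Delta_c$ at long times. Song *et al.* split the limit of $\Delta_2\alpha_2$ into an intrinsic part, $2\Delta_c$, and an extrinsic part, $4d\bar D\hat C_{\mathcal D}(0)$.

Since $\Delta_c=2d\hat{\mathcal D}'(0)$, the first term of equation (5b) contributes exactly $-2\Delta_c$ to the extrinsic part. Intrinsic disorder therefore cancels:

$$\lim_{t\to\infty}\Delta_2(t)\alpha_2(t)=\frac{4d}{\bar D}\Big[V(0)+\frac{J(0)}{24}\Big].\tag{8}$$

The sign agrees with refs. [10–12]. Equation (8) also shows what the disorder strength measures. It depends only on the motion of the cage center, $\mathbf r+\boldsymbol\Phi(\Gamma,0)$, and it vanishes if and only if that center performs ordinary Brownian motion.

**Bounds on the displacement distribution**

The constraint extends beyond the moments. Let $F(k,t)=\langle\exp\{ik[x(t)-x(0)]\}\rangle$ be the orientation-averaged self-intermediate scattering function. From the MSD alone, define a cage radius $b$ and a free diffusivity $D_f$ by

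$$b^2=d\,\hat{\mathcal D}',\qquad D_f=\hat{\mathcal D}-s\hat{\mathcal D}'.$$

Let $\Lambda_d(y)=\langle\cos(yn_1)\rangle$, which equals $\cos y$, $J_0(y)$, and $\sin y/y$ for $d=1,2,3$. Let $\Lambda_d^+$ equal $\Lambda_d$ up to its first positive zero and vanish beyond it. For all $k\ge0$ and $s>0$,

$$\boxed{\;\hat F(k,s)\;\ge\;\frac{\Lambda_d^+(kb)^2}{s+k^2D_f}\;}\tag{9}$$

At each $k$ and $s$, no larger continuous function of $\hat{\mathcal D}(s)$ and $\hat{\mathcal D}'(s)$ is a valid lower bound. Up to the first zero, the extremal motion is fast rattling on a sphere whose center diffuses freely. The same motion saturates equation (6).

Equation (9) also yields bounds at a fixed lag time. Let $\beta(t)=d\ln\Delta_2/d\ln t$ and $U=k^2\Delta_2(t)/2d$, so that $\exp(-U)$ is the Gaussian approximation to $F$. Then

$$F(k,t)\ge\exp\Big[-\frac{(2-\beta)U}{1-(1-\beta)U}\Big]\qquad\text{whenever }(1-\beta)U<1,\tag{10}$$

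$$\alpha_2(t)\ge-2\sqrt{1-\beta(t)}.\tag{11}$$

The NGP can therefore be appreciably negative only at times when the MSD is sub-diffusive.

If an infinite system has persistent sub-diffusion, $\Delta_2\sim Kt^\beta$, equation (6) gives

$$\limsup_{t\to\infty}\alpha_2(t)\ge\frac{2(\beta!)^2}{(2\beta)!}\Big[\beta+\frac{d+1}{2(d+2)}(1-\beta)^2\Big]-1,\tag{12}$$

where the factorials are defined by the gamma function. For $d=3$ and $\beta=1/2$, the right-hand side is $3\pi/10-1\cong-0.058$. The elementary bound for an arbitrary distribution is $-0.4$. We do not claim that equations (10)–(12) are optimal.

**Fickian yet non-Gaussian diffusion**

Suppose now that $\Delta_2(t)=2d\bar Dt$ at all times. Equation (5a) forces $\boldsymbol\Phi=0$, so $e$ and $J$ do not depend on $s$. Inverting equations (2) and (5b) gives

$$\alpha_2(t)=\frac{J}{12\bar D^2t}+\frac2{\bar D^2}\int_0^1dy\,(1-y)\langle\delta e(yt)\delta e(0)\rangle .\tag{13}$$

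The stochastic diffusivity formula [4–6] thus holds, with an added jump term, even when the tracer drives its own environment. By detailed balance, the correlation in equation (13) is a positive mixture of non-increasing exponentials. Hence the NGP cannot increase, and an NGP peak requires a non-Fickian regime.

A much stronger statement holds if the tracer position has no jumps and the $\mathbf{rr}$ block of $\mathbf A$ is positive definite. Let $Z$ be a standard Gaussian variable. For every $t$ and every polynomially bounded $f$ with convex second derivative,

$$\big\langle f\big(x(t)-x(0)\big)\big\rangle\ge\big\langle f\big(\sqrt{2\bar Dt}\,Z\big)\big\rangle .\tag{14}$$

This is dominance in the 4-convex order [16]. It is immediate for stochastic diffusivity models, whose distributions are mixtures of Gaussians. With feedback that representation is unavailable, but equation (14) remains true.

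Equations (10) and (14) imply that $\Delta_m(t)$ is at least its Gaussian value for every real $m\ge2$, and at most its Gaussian value for $0<m\le2$.

**Detection of hidden dissipation**

To describe an overdamped non-equilibrium steady state, add a term $\mathbf v(\Gamma)\cdot\nabla$ to equation (1), allow unequal forward and reverse fluxes, and let $p$ be the steady-state density. Let $\sigma$ be the entropy production rate of the whole system, in units of $k_B$. At any $(k,s)$ for which $\hat{\mathcal D}'\ge0$ and $s\hat F\ge1/2$,

$$\sigma\ge\frac{\Lambda_d^+(kb)^2}{\hat F(k,s)}-s-k^2D_f .\tag{15}$$

Both conditions and the right-hand side involve only tracer displacements. A negative $\hat{\mathcal D}'$ already excludes equilibrium by equation (5a).

As an example in one dimension, add three independent motions:

- thermal diffusion;
- run-and-tumble motion with speed $v$ and velocity correlation $v^2\exp(-\gamma t)$;
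- symmetric hopping between $\pm v/\gamma$ with relaxation rate $\gamma$.

The MSD is exactly linear, and the observed trajectories are statistically invariant under time reversal. Neither property reveals the activity. However, the slow decay rate of the run-and-tumble motion solves $\lambda^2-\gamma\lambda+v^2k^2=0$, so the fourth cumulant grows as $-24v^4t/\gamma^3$. Hence $\hat C_{\mathcal D}(s)<0$ at small $s$. The right-hand side of equation (15) equals $-k^4\bar D^2\hat C_{\mathcal D}+O(k^6)$, which is positive at small $k$.

**Outlook**

For overdamped fluids in equilibrium, the mean diffusion kernel and its correlation cannot be chosen independently. Subtracting the first two terms of equation (5b) from the measured correlation leaves a non-negative measure of heterogeneity at every time scale, with no fitted model of the environment. These results apply to colloidal experiments and to Brownian or kinetic Monte Carlo dynamics. They do not cover Newtonian dynamics, including the water simulations of ref. [2], and we have not shown that they hold there after velocities have relaxed. The optimal form of equation (11) also remains open.

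## Methods

**Operators and derivation of equation (5a).** This subsection does not assume detailed balance. Write $(f_1,f_2)=\langle f_1^*f_2\rangle$ and

$$G(f)=\nabla f^*\cdot\mathbf A\nabla f+\tfrac12\sum_jw_j|\delta_jf|^2,\qquad \mathcal E(f)=\langle G(f)\rangle .$$

Let $G(\cdot,\cdot)$ be the associated bilinear form on real functions. For a function $\psi(\Gamma,\mathbf n)$, define $H_k\psi=-\exp(-ikx)\,\mathcal L[\exp(ikx)\psi]$. Then

$$\hat F=\big(1,(s+H_k)^{-1}1\big),\qquad \operatorname{Re}(\psi,H_k\psi)=\mathcal E\big(\exp(ikx)\psi\big).\tag{16}$$

A dagger denotes a quantity of the time-reversed process, whose operator $H_k^\dagger$ is the adjoint of $H_k$. Under detailed balance, daggers can be dropped, and $H_k$ is self-adjoint and non-negative.

For any vector $\mathbf y$, averaging over $\mathbf n$ gives $\langle(\mathbf n\cdot\mathbf y)^2\rangle=|\mathbf y|^2/d$ and $\langle(\mathbf n\cdot\mathbf y)^4\rangle=3|\mathbf y|^4/[d(d+2)]$. The coefficients of $\mathcal L$ are bounded, so all displacement moments grow at most polynomially in time. Equation (2) is therefore equivalent to

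$$s^2\hat F=s-k^2\hat{\mathcal D}+k^4\hat{\mathcal D}^2\big(s^{-1}+\hat C_{\mathcal D}\big)+O(k^6).\tag{17}$$

Set $u=\mathcal Lx$, $R=(s-L)^{-1}$, and $B\psi=u\psi+2G(x,\psi)$, so that $\varphi=Ru$. Expanding in $k$ gives

$$H_k=-L-ikB+O(k^2),\qquad H_k1=-iku+k^2G(x)+O(k^3).$$

Taking adjoints at first order shows that $\langle B\psi\rangle=-\langle u^\dagger\psi\rangle$. The second-order term of equation (16) then gives

$$\hat{\mathcal D}=\mathcal E(x)-\langle u^\dagger Ru\rangle,\qquad \hat{\mathcal D}'=\langle\varphi^\dagger\varphi\rangle .\tag{18}$$

We also have $2\langle G(x,\varphi)\rangle=-\langle(u+u^\dagger)\varphi\rangle$ and $\mathcal E(\varphi)+s\langle\varphi^2\rangle=\langle u\varphi\rangle$. Adding $\mathcal E(x)$ to these two identities, and repeating the argument for the reversed process, we obtain

$$\hat{\mathcal D}=\mathcal E(x+\varphi)+s\langle\varphi^2\rangle=\mathcal E(x+\varphi^\dagger)+s\langle\varphi^{\dagger2}\rangle .\tag{19}$$

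Under detailed balance, equations (18) and (19) give equation (5a).

**Derivation of equation (5b).** Define the self-adjoint operator

$$N=s+\exp(-ik\varphi)\,H_k\,\exp(ik\varphi).$$

Then $\hat F=(\omega,N^{-1}\omega)$ with $\omega=\exp(-ik\varphi)$. Put $\rho=N1-s\omega$. Substituting $s\omega=N1-\rho$ gives

$$s^2\hat F=(1,N1)-2\operatorname{Re}\langle\rho\rangle+(\rho,N^{-1}\rho).$$

Since $\langle\rho\rangle=(1,N1)-s\langle\omega\rangle$, we have the exact identity

$$s^2\hat F=2s\langle\cos k\varphi\rangle-(1,N1)+(\rho,N^{-1}\rho).\tag{20}$$

Equation (3) means that $\mathcal Lh=s\varphi$. Consequently,

$$N1=s-iks\varphi+k^2\nabla h\cdot\mathbf A\nabla h-\sum_jw_j\big[\exp(ik\delta_jh)-1-ik\delta_jh\big].$$

The terms of order zero and one cancel in $\rho$, which leaves $\rho=k^2g+O(k^3)$. Because $(1,N1)$ is real,

$$(1,N1)=s+k^2\langle e\rangle-k^4J/24+O(k^6).$$

The operator $N^{-1}$ has norm at most $1/s$ and tends strongly to $R$ as $k\to0$. Hence $(\rho,N^{-1}\rho)=k^4(g,Rg)+o(k^4)$. Comparing the fourth-order terms of equations (17) and (20) gives

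$$\hat{\mathcal D}^2\big(s^{-1}+\hat C_{\mathcal D}\big)=\frac{s\langle\varphi^4\rangle}{12}+\frac J{24}+(g,Rg).\tag{21}$$

Here $(g,Rg)=\langle g\rangle^2/s+V$, and $V=(\delta g,R\,\delta g)\ge0$. Equation (5a) and the angular averages give

$$\langle g\rangle=\hat{\mathcal D}-\tfrac12s\hat{\mathcal D}',\qquad \langle\varphi^4\rangle=\frac{3\big(d^2\hat{\mathcal D}'^{\,2}+\operatorname{Var}|\boldsymbol\Phi|^2\big)}{d(d+2)}.$$

Substitution into equation (21) gives equation (5b), and hence equations (6) and (7).

**Derivation of equation (8).** At fixed $\mathbf n$, the family $H_k$ is analytic in $k$ and has compact resolvent. By ergodicity, zero is a simple isolated eigenvalue of $H_0$. The moments are therefore polynomials in $t$ up to exponentially small terms.

Detailed balance gives $u$ zero mean at each $\mathbf n$, so $\varphi$ is analytic at $s=0$. Isotropy of the long-time diffusion tensor makes the mean of $\delta g$ at fixed $\mathbf n$ of order $s$. This mean contributes $O(s)$ to $V$, so

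$$V(0)=\int_0^\infty dt\,\langle\delta e(t)\delta e(0)\rangle,$$

with $e$ evaluated at $s=0$.

Let $X=x(t)-x(0)$. Expanding equation (2) at small $s$ and using equation (5b), we find

$$\langle X^4\rangle-3\langle X^2\rangle^2=24\big[\bar D\hat{\mathcal D}'(0)+\bar D^2\hat C_{\mathcal D}(0)\big]t+O(1)=[24V(0)+J(0)]\,t+O(1).$$

Multiplying by $d/(3\langle X^2\rangle)$ gives equation (8).

At $s=0$, $h$ is a martingale. The limit vanishes exactly when $h$ has no jumps and $e$ is constant. By Lévy's characterization, this holds exactly when $\mathbf r+\boldsymbol\Phi$ is Brownian motion.

**Derivation of equation (9).** We first prove a tangent inequality for $\ell_d(z)=\Lambda_d(\sqrt z)$. Let $y_d$ be the first positive zero of $\Lambda_d$. It is the first zero of the Bessel function of order $d/2-1$, so it increases with $d$.

The Bessel recurrence gives $\ell_d'=-\ell_{d+2}/2d$. Thus $\ell_d$ is decreasing and convex on $[0,y_{d+2}^2]$, with slope at least $-1/2d$. The equation $\Lambda_d''+(d-1)\Lambda_d'/y+\Lambda_d=0$ shows that $\Lambda_d^2+\Lambda_d'^2$ is non-increasing. Hence the negative minimum of $\Lambda_d$ at $y_{d+2}$ is global. For $0\le z_0\le y_d^2$, it follows that

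$$\ell_d(z)\ge\ell_d(z_0)+\ell_d'(z_0)(z-z_0)\quad\text{for all }z\ge0,\qquad -\frac1{2d}\le\ell_d'(z_0)\le0 .\tag{22}$$

The Cauchy–Schwarz inequality and equation (16) give

$$\hat F\ge\frac{|\langle\psi\rangle|^2}{(\psi,(s+H_k)\psi)}.$$

Choose $\psi=\exp(ik\varphi)$. Since $|\exp(iy)-1|\le|y|$, the denominator is at most $s+k^2\langle e\rangle=s+k^2D_f$. Averaging over $\mathbf n$ gives $\langle\psi\rangle=\langle\ell_d(k^2|\boldsymbol\Phi|^2)\rangle$, and $\langle|\boldsymbol\Phi|^2\rangle=b^2$.

For $kb\le y_d$, equation (22) with $z_0=k^2b^2$ gives $\langle\psi\rangle\ge\Lambda_d(kb)\ge0$. For $kb>y_d$, equation (9) reduces to $\hat F\ge0$, which follows from equation (16).

**Sharpness of equations (6) and (9).** Let $\mathbf r$ be Brownian motion of diffusivity $D_1\ge0$ plus an independent offset $\mathbf Y$. Redraw the offset at rate $\lambda$ from a finitely supported distribution with zero mean and isotropic covariance. This process has the form of equation (1), with $\boldsymbol\Phi=-\lambda\mathbf Y/(s+\lambda)$.

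As $\lambda\to\infty$, the jumps of $h$ are $O(\lambda^{-1})$, so $e\to D_1$ and $J\to0$. The function $\delta g$ is bounded, has zero mean at each $\mathbf n$, and relaxes at rate $\lambda$. Hence $V\to0$. Moreover, $D_f\to D_1$ and $b^2\to\langle|\mathbf Y|^2\rangle$.

The quantities $D_1\ge0$, $\langle|\mathbf Y|^2\rangle>0$, and $\operatorname{Var}|\mathbf Y|^2\ge0$ can be chosen independently. By equation (5b), every point of the stated region with $\nu>0$ is approached. The edge $\nu=0$ follows by closure.

In the same limit,

$$\hat F\to\frac{\langle\Lambda_d(k|\mathbf Y-\mathbf Y'|)\rangle}{s+k^2D_1},$$

where $\mathbf Y'$ is an independent copy of $\mathbf Y$. Let the distribution approach the uniform one on the sphere of radius $b$. The numerator then tends to $\Lambda_d(kb)^2$.

If $kb>y_d$, use the sphere of radius $y_d/k$ instead, and supply the remaining variance by a vanishing weight at a large radius. The numerator then tends to zero.

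**Derivation of equations (10)–(12).** By the spectral theorem, $F(k,t)$ is an average of $\exp(-\lambda t)$ over a probability measure on $\lambda\ge0$. Take $s=2/t$ and $z=s/(s+\lambda)$. Then $\exp(-\lambda t)=\exp(2-2/z)$ is convex for $0<z\le1$, and the average of $z$ is $s\hat F$. Jensen's inequality gives $F\ge\exp[2-2/(s\hat F)]$.

Equation (22) at $z_0=0$ implies $\Lambda_d^+(kb)^2\ge1-k^2\hat{\mathcal D}'$. For $k^2\hat{\mathcal D}'<1$, equation (9) therefore yields

$$F(k,t)\ge\exp\Big[-\frac{tk^2\hat{\mathcal D}}{1-k^2\hat{\mathcal D}'}\Big]\qquad(s=2/t).\tag{23}$$

The spectral theorem applied to equation (18), together with $\hat{\mathcal D}\ge0$, gives $\hat{\mathcal D}=\int\mu(d\lambda)\,s/(s+\lambda)$ for a finite positive measure $\mu$. Write $y=\lambda t$, $m_2=\Delta_2/2d$, and $\epsilon=1-\beta$. With integrands extended continuously to $y=0$,

$$m_2=t\int d\mu\,\frac{1-\exp(-y)}y,\qquad \epsilon m_2=t\int d\mu\,\frac{1-(1+y)\exp(-y)}y,$$

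$$t\hat{\mathcal D}=t\int d\mu\,\frac2{2+y},\qquad \hat{\mathcal D}'=t\int d\mu\,\frac y{(2+y)^2}.$$

The inequality $\exp(-y)\le4/(2+y)^2$ gives both $t\hat{\mathcal D}\le(1+\epsilon)m_2$ and $\hat{\mathcal D}'\le\epsilon m_2$. Since $U=k^2m_2$, equation (23) implies equation (10).

Next, combine equation (10) with $\cos y\le1-y^2/2+y^4/24$, the tangent to the exponential at $U$, and $(1+U)\exp(-U)\le1$:

$$1-U+\tfrac12(1+\alpha_2)U^2\ \ge\ F\ \ge\ \exp(-U)-\frac{\epsilon U}{1-\epsilon U}.$$

Because $\exp(-U)\ge1-U+U^2/2-U^3/6$, we obtain

$$\alpha_2\ge-\frac U3-\frac{2\epsilon}{U(1-\epsilon U)}.$$

For $0<\epsilon\le1/9$, choose $U=3\sqrt\epsilon$, which gives $\alpha_2\ge-\tfrac74\sqrt\epsilon$. For $\epsilon=0$, let $U\to0$. For $\epsilon>1/9$, use the elementary bound $\alpha_2\ge-2/3$. This proves equation (11).

Finally, $\Delta_2\sim Kt^\beta$ implies $\hat\Delta_2\sim K\beta!\,s^{-1-\beta}$ and $s\hat\Delta_2'/\hat\Delta_2\to-1-\beta$ as $s\to0$. Thus $\nu\to1-\beta$. If $\alpha_2(t)\le c$ at all large $t$, then

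$$\limsup_{s\to0}s^{1+2\beta}\hat\Delta_4\le(1+2/d)(1+c)K^2(2\beta)!.$$

Comparison with equations (2) and (6) gives equation (12).

**Derivation of equation (14).** Set $x_0=0$, and regard $\mathbf n$ as part of $\Gamma$. By smoothing, it suffices to treat smooth $f$ with polynomially bounded derivatives and $f''''\ge0$.

Since $\boldsymbol\Phi=0$, we have $\mathcal Lf(x)=ef''(x)$ with $e>0$ and $\langle e\rangle=\bar D$. Detailed balance gives $(\Gamma_0,\Gamma_t,x_t)$ the same law as $(\Gamma_t,\Gamma_0,-x_t)$. Therefore,

$$\partial_t\langle f(x_t)\rangle=\langle e_tf''(x_t)\rangle=\langle e_0f''(-x_t)\rangle .$$

Differentiating and reversing time once more gives $\partial_t^2\langle f(x_t)\rangle=\langle e_0e_tf''''(x_t)\rangle$. With $y_+=\max(y,0)$,

$$\langle f(x_t)\rangle=f(0)+\bar Dtf''(0)+\Big\langle e_0\int_0^\infty dt'\,(t-t')_+\,e_{t'}f''''(x_{t'})\Big\rangle .\tag{24}$$

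Introduce the clock $\theta=\int_0^{t'}e\,dt''$, and give the initial state the weight $e_0/\bar D$. Denote the weighted average by $\langle\cdot\rangle_e$. In this clock the generator is $\mathcal L/e$, so the state is stationary and reversible with density $ep/\bar D$.

From every initial state, the displacement $W_\theta$ is a continuous martingale with quadratic variation $2\theta$. It is therefore a Brownian motion. Physical time is $T_\theta=\int_0^\theta d\theta'/e(\Gamma_{\theta'})$, and the last term of equation (24) becomes

$$\bar D\int_0^\infty d\theta\,\big\langle(t-T_\theta)_+f''''(W_\theta)\big\rangle_e .\tag{25}$$

Fix $\theta'<\theta$, and condition on $\Gamma_{\theta'}$. By the Markov property, $W_{\theta'}$ and $W_\theta-W_{\theta'}$ are conditionally independent. The latter is a centered Gaussian of variance $2(\theta-\theta')$. By reversibility, the former is a centered Gaussian of variance $2\theta'$. Their sum has the same law for every value of $\Gamma_{\theta'}$.

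Thus $W_\theta$ is independent of each single intermediate state, although it need not be independent of the path of states. It follows that

$$\langle T_\theta\mid W_\theta\rangle_e=\theta\langle1/e\rangle_e=\theta/\bar D .$$

The function $(t-T)_+$ is convex in $T$, and $f''''\ge0$. By the conditional Jensen inequality, expression (25) is at least

$$\bar D\int_0^\infty d\theta\,(t-\theta/\bar D)_+\langle f''''(\sqrt{2\theta}\,Z)\rangle .$$

This is its value for constant $e=\bar D$, which proves equation (14).

Taking $f=|x|^m$ gives the moment comparison for $m\ge3$. For the remaining orders, use $F\ge\exp(-\bar Dk^2t)$ from equation (10). Up to positive constants,

$$|x|^m\propto\int_0^\infty\frac{1-\cos kx}{k^{1+m}}\,dk\quad(0<m<2),\qquad |x|^m\propto\int_0^\infty\frac{\cos kx-1+k^2x^2/2}{k^{1+m}}\,dk\quad(2<m<4).$$

The average over $\mathbf n$ converts these moments into $\Delta_m$.

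**Derivation of equation (15).** Let $w_j^\dagger(\Gamma)$ be the flux of the reverse jump divided by $p(\Gamma)$. The reversed process has rates $w_j^\dagger$ and velocity $-\mathbf v$. The entropy production rate is [17]

$$\sigma=\langle\mathbf v\cdot\mathbf A^{-1}\mathbf v\rangle+\tfrac12\Big\langle\sum_j(w_j-w_j^\dagger)\ln(w_j/w_j^\dagger)\Big\rangle .$$

The inverse is taken on the range of $\mathbf A$, and $\sigma=\infty$ if $\mathbf v$ leaves that range. We may assume that $\sigma$ is finite.

Write $s+H_k=S-Q$, where $S$ is symmetric and $Q$ is antisymmetric, and let $\|\psi\|_S^2=(\psi,S\psi)$. For any smooth $\zeta$, with $f=\exp(ikx)\zeta$,

$$|Q\zeta|=\Big|\mathbf v\cdot\nabla f+\tfrac12\sum_j(w_j-w_j^\dagger)\delta_jf\Big| .$$

We estimate this term by the Cauchy–Schwarz inequality, as in Dechant's bounds on power spectra [18]. We use two facts:

- $(w-w^\dagger)^2/(w+w^\dagger)\le\tfrac12(w-w^\dagger)\ln(w/w^\dagger)$;
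- $\mathcal E$ is unchanged when $w$ is replaced by $w^\dagger$.

They give $\langle|Q\zeta|\rangle\le\sqrt{\sigma\mathcal E(f)}\le\sqrt\sigma\,\|\zeta\|_S$.

Let $\eta=(S-Q)^{-1}1$, $\eta^\dagger=(S+Q)^{-1}1$, and $\eta_\pm=(\eta\pm\eta^\dagger)/2$. The orientation-averaged $\hat F$ is real, so $\hat F=\|\eta\|_S^2=\|\eta^\dagger\|_S^2$. Hence

$$\hat F=\|\eta_+\|_S^2+\|\eta_-\|_S^2,\qquad 1=S\eta_+-Q\eta_- .$$

For any smooth $\psi$ with $|\psi|=1$, these relations imply

$$|\langle\psi\rangle|^2\le\big(\|\eta_+\|_S\|\psi\|_S+\|\eta_-\|_S\sqrt\sigma\big)^2\le\hat F\,\big(\|\psi\|_S^2+\sigma\big).\tag{26}$$

Put $\varphi_\pm=(\varphi\pm\varphi^\dagger)/2$ and $c=\langle\varphi_-^2\rangle$. Equation (18) gives $\langle\varphi_+^2\rangle=\hat{\mathcal D}'+c$. Averaging the two expressions in equation (19) gives

$$\hat{\mathcal D}=\mathcal E(x+\varphi_+)+s\langle\varphi_+^2\rangle+\mathcal E(\varphi_-)+sc .$$

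Therefore $\mathcal E(x+\varphi_+)\le D_f-2sc$. In particular $D_f\ge0$, so equation (15) is trivial for $kb>y_d$.

For $kb\le y_d$, choose $\psi=\exp(ik\varphi_+)$ and write $\Lambda=\Lambda_d(kb)\in[0,1]$. Equation (22) gives $\langle\psi\rangle\ge\Lambda-k^2c/2$, and hence

$$\langle\psi\rangle^2\ge\Lambda^2+2\Lambda(\langle\psi\rangle-\Lambda)\ge\Lambda^2-k^2c .$$

Also $\|\psi\|_S^2\le s+k^2(D_f-2sc)$. Substitution into equation (26) yields

$$\hat F\,(s+k^2D_f+\sigma)\ge\Lambda^2+k^2c\,(2s\hat F-1).$$

The last term is non-negative when $s\hat F\ge1/2$, which proves equation (15).

## References

1. Wang, B., Anthony, S. M., Bae, S. C. & Granick, S. Anomalous yet Brownian. *Proc. Natl. Acad. Sci. USA* **106**, 15160 (2009).
2. Song, S. *et al.* Universal transport dynamics of complex fluids. arXiv preprint (2018). Published as: Transport dynamics of complex fluids. *Proc. Natl. Acad. Sci. USA* **116**, 12733 (2019).
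3. Chubynsky, M. V. & Slater, G. W. Diffusing diffusivity: a model for anomalous, yet Brownian, diffusion. *Phys. Rev. Lett.* **113**, 098302 (2014).
4. Uneyama, T., Miyaguchi, T. & Akimoto, T. Fluctuation analysis of time-averaged mean-square displacement for the Langevin equation with time-dependent and fluctuating diffusivity. *Phys. Rev. E* **92**, 032140 (2015).
5. Chechkin, A. V., Seno, F., Metzler, R. & Sokolov, I. M. Brownian yet non-Gaussian diffusion: from superstatistics to subordination of diffusing diffusivities. *Phys. Rev. X* **7**, 021002 (2017).
6. Alexandre, A. *et al.* Non-Gaussian diffusion near surfaces. *Phys. Rev. Lett.* **130**, 077101 (2023).
7. Lanoiselée, Y., Grebenkov, D. S. & Pagnini, G. A unifying approach to diffusive transport in annealed heterogeneous media. arXiv:2603.12775 (2026).
8. Démery, V. & Gambassi, A. Non-Gaussian fluctuations of a probe coupled to a Gaussian field. arXiv:2307.07721 (2023).
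9. Grabsch, A. & Bénichou, O. Tracer diffusion beyond Gaussian behavior: explicit results for general single-file systems. arXiv:2401.13409 (2024).
10. Conca, C., Orive, R. & Vanninathan, M. On Burnett coefficients in periodic media. *J. Math. Phys.* **47**, 032902 (2006).
11. Pietzonka, P., Barato, A. C. & Seifert, U. Universal bounds on current fluctuations. *Phys. Rev. E* **93**, 052145 (2016).
12. Gingrich, T. R., Horowitz, J. M., Perunov, N. & England, J. L. Dissipation bounds all steady-state current fluctuations. *Phys. Rev. Lett.* **116**, 120601 (2016).
13. Nägele, G. On the dynamics and structure of charge-stabilized suspensions. *Phys. Rep.* **272**, 215 (1996).
14. Kipnis, C. & Varadhan, S. R. S. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Commun. Math. Phys.* **104**, 1 (1986).
15. De Masi, A., Ferrari, P. A., Goldstein, S. & Wick, W. D. An invariance principle for reversible Markov processes. Applications to random motions in random environments. *J. Stat. Phys.* **55**, 787 (1989).
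16. Denuit, M., Lefèvre, C. & Shaked, M. The s-convex orders among real random variables, with applications. *Math. Inequal. Appl.* **1**, 585 (1998).
17. Seifert, U. Stochastic thermodynamics, fluctuation theorems and molecular machines. *Rep. Prog. Phys.* **75**, 126001 (2012).
18. Dechant, A. Thermodynamic constraints on the power spectral density in and out of equilibrium. arXiv:2306.00417 (2023).
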